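\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{{\bf e}}
\newcommand{\p}{{\bf p}}
\newcommand{\q}{{\bf q}}
\newcommand{\x}{{\bf x}}
\newcommand{\tk}{{\tilde k}}
\begin{document}

\begin{center}
{\Large The Constraints of Rigid Particles with Arbitrary\\[2mm]
Linear Dependence on Curvatures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Dirac procedure is completed for the generic solutions of the models
with Lagrangians $c_0+c_1\tk_1+\ldots+c_N\tk_N$, for any number of worldline
curvatures, any constants and any dimension of the space. The complete sets of
constraints and the exact dimensions of the phase spaces are found. Their form
is governed by the index of the lowest term and by a condition modulo 3.

Apart from the one-term Lagrangians and two low-dimensional models, there is
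one gauge degree of freedom for $c_0\neq0$ and there are two for $c_0=0$.
Except for small $N$ or low dimension, no relation connects the mass and the spins.
\end{abstract}

\section{Introduction}

A curve in $D$-dimensional space is determined, up to a rigid motion, by its
curvatures $\tk_1,\ldots,\tk_{D-1}$, given as functions of the arc length
$\tilde s$. The systems with the actions
\begin{equation}
{\cal S}=\int F(\tk_1,\ldots,\tk_N)\,d\tilde s,\qquad N<D,
\end{equation}
are known as generalized rigid particles. They arose in connection with rigid
strings and Chern--Simons theories \cite{pol}, and Plyushchay showed that the
simplest of them describe particles with spin \cite{ply}. Ramos and Roca found
that the model $F=c\tk_N$ has $N+1$ gauge degrees of freedom and related them
to $W$-algebras \cite{rr}.

Nersessian \cite{n98} gave a Hamiltonian formulation of all these systems. He
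bounded the number of gauge degrees of freedom by one plus the corank of the
Hessian of $F$, and the dimension of the phase space by
\begin{equation}
(2D-3N-2)(N+1)\le D_{red}\le(2D-N)(N+1)-2 .
\label{bounds}
\end{equation}
The most degenerate Lagrangians are the linear ones,
\begin{equation}
F=\sum_{j=m}^N c_j\tk_j,\qquad c_mc_N\neq0,\qquad \tk_0\equiv1 .
\label{F}
\end{equation}
Their complete constraints were found in \cite{n98} for $m=N$ and for $N\le2$
(see also \cite{cgr}). For $c_0=0$, the paper \cite{n99} gave the first
secondary constraints at any $N$, the case $N=3$, and a special family of
solutions with $m=N-1$. It also pointed out that the Dirac procedure branches
for $N>2$. Finally, the model $c_0+c_3\tk_3$ in $D=4$ was shown in \cite{n00}
to be spinless and to have an additional gauge symmetry. To our knowledge, the
general question has remained open:

\medskip
{\it What are the constraints, the gauge freedom and the spin content of the
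model (\ref{F}) with arbitrary constants?}
\medskip

We answer it for the generic solutions in all the remaining cases, $m<N$,
$N\ge2$. The method is to reduce the equations for the Lagrange multipliers to
one symmetric tridiagonal matrix. Call $F$ {\it resonant} if
\begin{equation}
c_j=0\ \mbox{ for all }\ j\not\equiv m\ ({\rm mod}\ 3),
\quad\mbox{except possibly $c_1$ when $m=0$}.
\label{res}
\end{equation}
Put $\delta=1$ for resonant $F$ and $\delta=0$ otherwise. The results are the
following.

\medskip
i) There are no solutions with $\tk_1\cdots\tk_N\neq0$ if and only if either
$D<2m$, or $D=4$ and $F=c_0+c_1\tk_1+c_3\tk_3$ with $c_0c_1\neq0$.

ii) The model $c_0+c_3\tk_3$ in $D=4$ has two gauge degrees of freedom
\cite{n00}, and the model $c_1\tk_1+c_4\tk_4$ in $D=5$ has three.

iii) Every other model has one gauge degree of freedom if $c_0\neq0$ and two if
$c_0=0$. Its complete set of constraints is (\ref{A}), supplemented in the
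resonant case by (\ref{Psi1}), (\ref{Psi2}), and for $c_0=0$ by
(\ref{massless}). The dimension of its phase space is (\ref{dim}). In particular,
$$D_{red}=(2D-N-2)(N+1)-2\delta\qquad\mbox{for }c_0\neq0 .$$

iv) In case iii), the mass and the spins are independent if $c_0\neq0$,
$D\ge4$. The helicities are independent if $c_0=0$, $N\ge3$, $D\ge5$.
\medskip

The curvatures of every solution obey one cubic relation, (\ref{cubic}).
Statements iii) and iv) concern the solutions with generic initial data on this
cubic, in the sense made precise in Sections 3 and 4.

As in \cite{n98}, the signature is Euclidean unless stated otherwise, and the
number of gauge degrees of freedom is the number of multipliers left arbitrary.
For $D=N+1$ the curvature $\tk_N$ is the torsion and may have either sign.
We use the notation
$$k_0=|\dot\x|,\qquad k_j=k_0\tk_j,\qquad \sigma=\min(m,1),\qquad
d=\min(D,\,2N+1-\sigma).$$
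We also set $\kappa_j=k_j$ for $j\ge1$, $\kappa_j=0$ for $j\le0$, and $c_j=0$
for $j$ outside $[m,N]$.

\section{Frenet Formulae on the Phase Space}

We start from the Hamiltonian system of \cite{n98}, with the conditions
$\e_i\e_j=\delta_{ij}$ solved. Its phase space ${\cal P}$ is the cotangent bundle
of the manifold of points $\x$ and orthonormal vectors $\e_1,\ldots,\e_N$,
with the canonical form $\omega$. The action is
\begin{equation}
{\cal S}=\int\Big[\p\dot\x+\sum_{i=1}^N\p_i\dot\e_i
-\sum_{a=0}^Nk_a(M_{a,a+1}-c_a)\Big]d\tau ,
\label{S}
\end{equation}
$$M_{01}=\p\e_1,\quad M_{a,a+1}=\p_a\e_{a+1}-\p_{a+1}\e_a\ \ (0<a<N),\quad
M_{N,N+1}={\rm sgn}(c_N)|\p_N^\perp| ,$$
where $\perp$ denotes the part orthogonal to $\e_1,\ldots,\e_N$. The
multipliers $k_a$ do not vanish. Variation of the momenta gives
\begin{equation}
\dot\x=k_0\e_1,\qquad \dot\e_j=k_j\e_{j+1}-\kappa_{j-1}\e_{j-1},
\label{frenet}
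\end{equation}
for $j\le N$, with $\e_{N+1}=\p_N^\perp/M_{N,N+1}$.

If $c_0=0$, repeated differentiation of $\p\e_1=0$ gives the first-class
constraints \cite{n98}
\begin{equation}
\p\e_i\approx0,\qquad\p\p_i\approx0,\qquad\p^2\approx0 ,
\label{massless}
\end{equation}
and $k_0$ remains arbitrary. Thus $\p=0$, and we are left with the {\it internal
system} of the variables $\e_i,\p_i$. In Minkowski space with a null $\p\neq0$,
the reduction by (\ref{massless}) gives the same internal system in the Euclidean
space $\p^\perp/\mathbb R\p$ of dimension $D-2$, and $2(D-1)$ orbital variables.
For $c_0=0$ we shall work with the internal system, so that $\x,\p,k_0$ are
dropped from all formulae. In both cases
\begin{equation}
\dim{\cal P}=(2D-N)(N+1)-2D\sigma .
\label{dimP}
\end{equation}

Let ${\cal P}^\circ\subset{\cal P}$ be the open set where the first $d-N$ of the
vectors $\p_N^\perp,\p_{N-1}^\perp,\ldots,\p_\sigma^\perp$ are independent
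(here $\p_0\equiv\p$). Following \cite{n99}, we orthonormalize them and obtain
$\e_{N+1},\ldots,\e_d$. With $\e_0=0$ and $\p_j=0$ for $j>N$, define
$$M_{ij}=\p_i\e_j-\p_j\e_i,\qquad\sigma\le i<j\le d .$$
By construction,
\begin{equation}
M_{ij}=0\ \mbox{ for }\ i+j>2N+1,\qquad
\beta_r\equiv M_{N-r,N+1+r}\neq0\ \mbox{ for }\ 0\le r<d-N .
\label{upper}
\end{equation}
We choose the signs of the new vectors so that the $\beta_r$ alternate in sign.
The $M_{ij}$ with $i+j\le2N+1$, the frame $\e_1,\ldots,\e_d$ and (for $\sigma=0$)
the point $\x$ parametrize ${\cal P}^\circ$. From now on $M_{ij}$ means zero unless
$\sigma\le i<j\le d$, and $k_j$ means zero unless $\sigma\le j<d$.

For $i\ge1$, the $M_{ij}$ are the components of the tensor
${\bf S}=\sum\e_i\wedge\p_i$. The conservation of momentum and angular momentum
gives $\dot\p=0$ and $\dot{\bf S}=-k_0\e_1\wedge\p$. Let $W_j$ be the span of
$\e_1,\ldots,\e_j$, and put $\q_i={\bf S}(\e_i,\cdot)$, $\q_0=\p$. Then
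$\q_i=\p_i^\perp$ modulo $W_N$, and
$$\dot\q_i=k_i\q_{i+1}-k_{i-1}\q_{i-1}\quad\mbox{modulo }\e_1,\qquad 1\le i\le N.$$
Hence $\dot W_j\subset W_{j+1}$, and $W_d$ is constant. So (\ref{frenet}) holds
for all $j\le d$, and the conservation laws take the usual Euler form
(cf.\ \cite{gm})
\begin{equation}
\dot M_{ij}=\kappa_iM_{i+1,j}-k_{i-1}M_{i-1,j}+k_jM_{i,j+1}-k_{j-1}M_{i,j-1}.
\label{evol}
\end{equation}
At $i+j=2N+2$ these equations determine the higher curvatures:
\begin{equation}
k_{N-r}\beta_r+k_{N+r}\beta_{r-1}=0,\qquad 1\le r<d-N .
\label{reflN}
\end{equation}
We call $k=(k_\sigma,\ldots,k_{d-1})$ {\it admissible} if all its components are
positive, except that for $d=N+1$ we require only $k_N\neq0$ of the last one.

No solutions are lost by passing to ${\cal P}^\circ$. Suppose that on some
interval the orthonormalization stops at $d'<d$. Then $W_{d'}$ is constant, and
the equation for $\dot\q_i$ shows successively that it contains all the $\q_i$.
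We obtain a solution of the same model in dimension $d'$, and all dimensions
are treated below.

\section{Secondary Constraints}

The primary constraints and (\ref{upper}) say that $M_{j,j+1}=c_j$ for all
$\sigma\le j<d$. By (\ref{evol}), their stabilization gives
$k_{j+1}M_{j,j+2}=k_{j-1}M_{j-1,j+1}$. Starting from $j=\sigma$, we find
$M_{j,j+2}=0$ for all $j$.

Next, let $n\le2m$, and suppose that $M_{ij}=0$ for $i+j<n$. At $i+j=n-1$,
equation (\ref{evol}) reads $k_iM_{i+1,j}+k_jM_{i,j+1}=0$. On the antidiagonal
$i+j=n$, the entry nearest to the main diagonal is already known to vanish,
so all its entries vanish. By induction, every solution satisfies
\begin{equation}
\begin{aligned}
&M_{j,j+1}\approx c_j\quad(m\le j\le N),\qquad M_{j,j+2}\approx0\quad(m\le j<N),\\
&M_{ij}\approx0\quad(i+j\le2m).
\end{aligned}
\label{A}
\end{equation}
These constraints fix $2(N-m)+1+m(m-1)$ of the coordinates, so they are
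independent. Denote their surface by ${\cal A}$, and put
$$\alpha_r=M_{m-r,m+1+r},\quad u_j=M_{j-1,j+2},\quad
v_j=M_{j-1,j+3},\quad w_j=M_{j-2,j+3}.$$
By (\ref{evol}), the motion is tangent to ${\cal A}$ exactly when
\begin{align}
&k_{m-r}\alpha_{r-1}+k_{m+r}\alpha_r=0,&&1\le r<m,\label{reflm}\\
&R_i\equiv c_{i+1}\kappa_i-c_ik_{i+1}-k_{i-1}u_i+k_{i+2}u_{i+1}=0,&&m\le i<N .
\label{R}
\end{align}
Since $\alpha_0=c_m\neq0$, equations (\ref{reflm}) force all of
$\alpha_1,\ldots,\alpha_{m-1}$ to be nonzero. The last of them is $M_{1,2m}$.
Hence {\it there are no solutions for $D<2m$}. Below we assume $D\ge2m$, so
that $d\ge2m$.

We call (\ref{reflN}), (\ref{reflm}), (\ref{R}) the {\it multiplier equations}.
They are $d-\sigma-1$ homogeneous linear equations for the $d-\sigma$
components of $k$.

\subsection{The multiplier equations}

It is easier to solve these equations for $M$ than for $k$. Introduce the
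polynomials
\begin{equation}
\nu_j=\sum_{i=m}^jc_ik_i(k_{i+1}^2-\kappa_{i-1}^2),\qquad
\mu_j=\nu_j-c_jk_jk_{j+1}^2=\nu_{j-1}-c_jk_j\kappa_{j-1}^2 .
\label{munu}
\end{equation}
For $j>m$ the polynomial $\mu_j$ is not zero, since it contains the monomial
$c_mk_mk_{m+1}^2$.

Equation (\ref{reflm}) with $r=1$ gives $k_{m-1}k_mk_{m+1}u_m=\mu_m$; for
$m\le1$ both sides vanish. Adding the equations $k_ik_{i+1}R_i=0$, we get
\begin{equation}
k_{j-1}k_jk_{j+1}u_j=\mu_j,\qquad m\le j\le N .
\label{u}
\end{equation}
By (\ref{reflN}), the left side at $j=N$ equals $-c_Nk_Nk_{N+1}^2$; both
quantities vanish if $d=N+1$. Therefore
\begin{equation}
\nu_N=\sum_{i=m}^Nc_ik_i(k_{i+1}^2-\kappa_{i-1}^2)=0 .
\label{cubic}
\end{equation}
Conversely, let an admissible $k$ satisfy (\ref{cubic}). Then (\ref{reflN}),
(\ref{reflm}), (\ref{u}) determine $\alpha_r,\beta_r,u_j$ consistently, and the
multiplier equations hold. The other coordinates on ${\cal A}$ are arbitrary.

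At such a point of ${\cal A}$, write any other solution as $k'_j=y_jk_j$.
Equations (\ref{reflN}) and (\ref{reflm}) become two reflections,
\begin{equation}
y_{N+r}=y_{N-r},\qquad y_{m-r}=y_{m+r}.
\label{y}
\end{equation}
There is one such relation for each index outside $[m,N]$, and it leads to an
index closer to this interval. Thus (\ref{y}) expresses all the $y_j$ through
$y_m,\ldots,y_N$ and does not restrict the latter. In terms of
$z_i=y_{i+1}-y_i$, equation (\ref{R}), multiplied by $k_ik_{i+1}$, becomes
$$\nu_iz_i=\mu_i(z_{i-1}+z_i)+\mu_{i+1}(z_i+z_{i+1}),\qquad m\le i<N .$$
The terms with $\mu_m$ and $\mu_N$ drop out, since either the coefficient
vanishes or the bracket vanishes by (\ref{y}). What remains says that $z$ is in the
kernel of the quadratic form $Q_N$, where
\begin{equation}
Q_n(z)=\sum_{i=m}^{n-1}\nu_iz_i^2-\sum_{j=m+1}^{n-1}\mu_j(z_{j-1}+z_j)^2 .
\label{Q}
\end{equation}
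So {\it the multiplier equations have $1+\dim\ker Q_N$ independent solutions.}

\subsection{The determinant}

Put $P_n=\det Q_n$ and $\Delta_n=\det(Q_n-\mu_nz_{n-1}^2)$ for $n>m$, and
$P_m=0$, $\Delta_m=1$. These polynomials, as well as $\mu_n$, contain only the
$k_j$ with $j\le n$. Expansion along the last row gives
$P_n=\Delta_n+\mu_n\Delta_{n-1}$ for $n>m$, and
\begin{align}
P_{n+1}&=c_nk_nk_{n+1}^2\Delta_n-\mu_n^2\Delta_{n-1},&&n>m,\label{recP}\\
\Delta_{n+1}&=c_{n+1}k_{n+1}\kappa_n^2\Delta_n-\mu_nP_n,&&n\ge m.\label{recD}
\end{align}
If $\Delta_{n+1}\equiv\Delta_n\equiv0$, then $P_{n+1}\equiv0$, and (\ref{recP})
gives $\Delta_{n-1}\equiv0$. Continuing, we contradict $\Delta_m=1$. So two
consecutive $\Delta$'s never vanish identically, and neither do $P_n$ and
$\Delta_n$ together. Comparing the powers of $k_{n+1}$ in (\ref{recP}) and
(\ref{recD}), we conclude that
\begin{align*}
P_{n+1}\equiv0\ &\Longleftrightarrow\ \Delta_{n-1}\equiv0\ \mbox{ and }\ c_n=0,\\
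\Delta_{n+1}\equiv0\ &\Longleftrightarrow\ P_n\equiv0\ \mbox{ and }\
c_{n+1}\kappa_n\equiv0 .
\end{align*}
Thus $P_{m+1}=\nu_m$ and $P_{m+2}$ are nonzero, while $P_{n+3}\equiv0$ is
equivalent to $P_n\equiv0$, $c_{n+1}\kappa_n\equiv0$, $c_{n+2}=0$. Hence
{\it $P_N$ vanishes identically if and only if $F$ is resonant.}

\subsection{Nonresonant Lagrangians}

Let ${\cal K}$ be the set of admissible $k$ with $\nu_N=0$, $d\nu_N\neq0$. A
property is {\it generic} if it holds on an open dense subset of ${\cal K}$.
We check that ${\cal K}$ is never empty, and that $P_N\neq0$ generically if $F$
is not resonant.

Let $d\ge N+2$. Then (\ref{cubic}) reads
$k_{N+1}^2=k_{N-1}^2-\nu_{N-1}/(c_Nk_N)$. The right side equals
$1+O(\varepsilon)$ at $k_{N-1}=1$, $k_N=\varepsilon$ and $k_j=\varepsilon^2$ for
$j<N-1$. So ${\cal K}$ is a graph over a nonempty open set of the remaining
curvatures, and $P_N$ depends only on these.

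Let $d=N+1$. Then
$$\nu_N=c_{N-1}k_{N-1}k_N^2-c_Nk_{N-1}^2k_N+\mu_{N-1}.$$
If $c_{N-1}=0$, the cubic determines a nonzero $k_N$ wherever
$\mu_{N-1}\neq0$, and $P_N$ does not contain $k_N$. Suppose that
$c_{N-1}\neq0$. A simple nonzero real root exists when the $k_j$ with $j<N-1$
are small. For $N=m+1$ we have $P_N=c_Nk_Nk_{N-1}^2\neq0$ on ${\cal K}$.
For $N>m+1$ the polynomial $P_N$ is even and at most quadratic in $k_N$, so
$\nu_N$ does not divide it. Their resultant with respect to $k_N$ is therefore
nonzero, unless the discriminant
$$k_{N-1}(c_N^2k_{N-1}^3-4c_{N-1}\mu_{N-1})$$
is a square. For this, $k_{N-1}$ must divide $\mu_{N-1}$. This means that
$\mu_{N-2}\equiv0$, i.e.\ $N-2=m\le1$. The discriminant is then
$$k_{N-1}^2\,(c_N^2k_{N-1}^2-4c_{N-1}c_mk_mk_{N-1}+4c_{N-1}^2\kappa_m^2),$$
and it is a square only for $m=1$, $c_3=\pm c_1$.

In this single case, $F=c_1(\tk_1\pm\tk_3)+c_2\tk_2$ in $D=4$, the cubic has
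two sheets:
$$\nu_3=k_2(k_1\mp k_3)\big(c_1k_2-c_2(k_1\pm k_3)\big),\quad
P_3=k_1^2k_2^2\big(c_2^2k_3^2-(c_1k_2-c_2k_1)^2\big).$$
On the sheet $k_3=\pm k_1$ we have $P_3\not\equiv0$, and for this model the word
``generic'' will refer to that sheet. On the other sheet $P_3=0$. It corresponds
to the hypersurface $u_2=\pm c_2$ of ${\cal A}$, where one more multiplier is
arbitrary. There $\e_1$ traces the Lancret curves of $S^3$, which are known
extremals \cite{abg}.

Let ${\cal C}\subset{\cal A}$ be the set of points at which the solutions of the
multiplier equations form a line, spanned by an admissible $k$. It is open,
because the equations have maximal rank there. It contains every point of
${\cal A}$ that corresponds to a generic $k$. On ${\cal C}$ the multipliers are
smooth functions up to a common factor, and they define a vector field tangent
to ${\cal C}$. So a solution passes through each point of ${\cal C}$, and
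{\it the set (\ref{A}) is complete, with one multiplier left arbitrary}
(besides $k_0$ if $c_0=0$).

\section{Resonant Lagrangians}

Let $F$ satisfy (\ref{res}). We call the indices $l\equiv m$ (mod 3)
{\it nodes}; both $m$ and $N$ are nodes. We work where $u_j\neq0$ for $m<j<N$.
By (\ref{u}) and the description of ${\cal K}$ as a graph, this is a generic
condition.

\subsection{Two more constraints}

For $l=m,m+3,\ldots,N-3$, equations (\ref{R}) read
\begin{align}
&u_lk_{l-1}+c_lk_{l+1}-u_{l+1}k_{l+2}=0,\qquad
-u_{l+2}k_{l+1}+c_{l+3}k_{l+2}+u_{l+3}k_{l+4}=0,\label{G}\\
&u_{l+1}k_l=u_{l+2}k_{l+3}-c_{l+1}k_{l+2}.\label{nodes}
\end{align}
Substitute $k_{m-1}=-u_mk_{m+1}/c_m$ and $k_{N+1}=-u_Nk_{N-1}/c_N$ into
(\ref{G}). We obtain a square system for
$k_{m+1},k_{m+2},k_{m+4},k_{m+5},\ldots,k_{N-1}$, with a tridiagonal matrix
$G(u)$. This gives the constraint
\begin{equation}
\Psi_1\equiv\det G(u)\approx0 .
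\label{Psi1}
\end{equation}
The entries next to the diagonal of $G$ are nonzero, so its kernel is
one-dimensional.

For $m=0$ put $k_0^*=-c_1k_2/u_1$ and $\hat k_0=k_0-k_0^*$. In all other cases
put $k_0^*=0$, $\hat k_j=k_j$. Then (\ref{nodes}) becomes
$u_{l+1}\hat k_l=u_{l+2}\hat k_{l+3}$. The reflections (\ref{y}) take nodes to
nodes. Hence the solutions of the multiplier equations are
\begin{equation}
k'=a\,k^{(1)}+b\,k^{(2)},\qquad k^{(2)}=k-k^{(1)},
\label{ab}
\end{equation}
where $k^{(1)}_j=\hat k_j$ at the nodes and $k^{(1)}_j=0$ elsewhere.

The matrix $G$ becomes symmetric when the two rows (\ref{G}) are multiplied by
$\hat k_l$ and $\hat k_{l+3}$. Its left null vector therefore has the components
$\hat k_lk_{l+1}$ and $k_{l+3}k_{l+2}$. Contracting $dG$ with the two null
vectors, we find, up to a nonzero factor,
$$d\Psi_1\propto\sum_{j=m}^N\theta_j\hat k_{j-1}k_jk_{j+1}\,du_j\neq0,$$
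where $\theta_j=2$ at the nodes and $\theta_j=-1$ elsewhere. On ${\cal A}$,
equations (\ref{evol}) give
\begin{equation}
\dot u_j=k_{j+2}v_j-k_{j-2}v_{j-1},\qquad
\dot v_j=\kappa_{j-1}u_{j+1}-k_{j+2}u_j+k_{j+3}w_{j+1}-k_{j-2}w_j .
\label{uv}
\end{equation}
The $v_j$ are independent coordinates on ${\cal A}$ for
\begin{equation}
\max(m,\sigma+1)\le j\le\min(N-1,d-3),
\label{range}
\end{equation}
and they vanish otherwise. So $\dot\Psi_1\propto\sum\gamma_jv_j$, summed over
(\ref{range}), with
$$\gamma_j=\epsilon_jk_{j-1}k_jk_{j+1}k_{j+2},\qquad
\epsilon_j=1,\,0,\,-1\ \mbox{ for }\ j-m\equiv0,\,1,\,2\ ({\rm mod}\ 3),$$
except that $\gamma_1=\frac13k_0^*k_1k_2k_3$ when $m=0$. Under (\ref{ab}) every
$\gamma_j$ is multiplied by $ab^3$. Therefore $g_j=\gamma_j/(k_Nk_{N-1}^3)$
depends on $u$ alone, and we obtain the constraint
\begin{equation}
\Psi_2\equiv\sum_jg_j(u)\,v_j\approx0 .
\label{Psi2}
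\end{equation}
It contains $v_{N-1}$ if $d\ge N+2$, and it contains $v_{N-3}$ if
$N-3\ge\sigma+1$. This covers all cases except
\begin{equation}
(m,N,D)=(0,3,4),\quad(1,4,5),
\label{exc}
\end{equation}
which we postpone to Subsection 4.3.

\subsection{Termination of the procedure}

On the surface $\Psi_1=\Psi_2=0$, the motion with the multipliers (\ref{ab})
gives
$$k_Nk_{N-1}^3\dot\Psi_2=aA+bB .$$
The given $k$ is consistent when $A+B=0$. If in addition $A\neq0$, then $a=b$
and the procedure stops. We show that such points exist for generic $k$.

Take $v=0$. Then $\dot u=0$, and $A$, $B$ are the values of
$\sum\gamma_j\dot v_j$, with $\dot v_j$ computed from (\ref{uv}) for the
multipliers $k^{(1)}$, $k^{(2)}$. The coordinates $w_j$ with $m<j<N$ are at our
disposal. There are three cases.

\medskip
1) $N\ge m+6$. The coordinate $w_{m+4}$ enters only $A$, with the coefficient
$k_{m+2}\cdots k_{m+6}$. The coordinate $w_{m+3}$ enters only $B$, with the
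coefficient $-2k_{m+1}\cdots k_{m+5}$. So we can arrange that $A=-B\neq0$.

\medskip
2) $N=m+3$, $k_0^*=0$. Here
$$A=k_mk_{m+1}k_{m+2}k_{m+3}\,(k_{m-1}w_{m+1}+k_{N+1}w_{m+2}),$$
and at least one of the two terms is present, since (\ref{exc}) is excluded.
Using (\ref{u}), $w_m=\alpha_2$ and $w_N=\beta_2$, we find
\begin{equation}
B=c_mk_mk_{m-1}^2(\Sigma-k_{m-1}^2-k_{m-2}^2)
+c_Nk_Nk_{N+1}^2(\Sigma-k_{N+1}^2-k_{N+2}^2),
\label{B}
\end{equation}
where $\Sigma=k_{m+1}^2+k_{m+2}^2$. The cubic reads
$$\nu_m=c_mk_m(k_{m+1}^2-k_{m-1}^2)=c_Nk_N(k_{m+2}^2-k_{N+1}^2),$$
with $\nu_m=\mu_{m+1}\neq0$, and we solve it for $k_N$. Then $B/\nu_m$ is a
rational function of the other curvatures. It is positive for large
$k_{m+1},k_{m+2}$, so $B\neq0$ generically. It remains to choose $w$ so that
$A=-B$.

\medskip
3) $m=0$, $N=3$, $c_1\neq0$, $d\ge5$. With $Z=k_1k_2k_3k_4w_2$ we get
$$A=\hat k_0Z+A_0,\qquad B=\tfrac43k_0^*Z+B_0,$$
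where $A_0=\frac13c_1k_1k_2^2k_3^2$ and $B_0$ is given by (\ref{B}). We solve
the cubic for $k_0$, so that
$$\hat k_0=\frac{c_3k_3(k_2^2-k_4^2)}{c_0k_1^2},\qquad
k_0^*=-\frac{c_1k_2^2}{c_0k_1}.$$
The equation $A+B=0$ determines $Z$ and gives
$$A=\frac{\frac43k_0^*A_0-\hat k_0B_0}{\hat k_0+\frac43k_0^*}.$$
The numerator is nonzero at $k_4=0$, and the denominator is nonzero at $k_3=0$.
Both are thus nonzero rational functions, and $A\neq0$ generically.
\medskip

For $v\neq0$, $A$ and $B$ acquire only terms quadratic in $v$ and independent
of $w$. So the equation $A+B=0$ is still solved for one of the $w_j$, and $A$
becomes a nonzero polynomial in the remaining free coordinates. For generic
$k$, the condition $A\neq0$ thus holds on an open dense set of the consistent
initial data.

In the resonant case we denote by ${\cal C}$ the set of points of ${\cal A}$ with
$\Psi_1=\Psi_2=0$ and $u_{m+1}\cdots u_{N-1}\neq0$ which have an admissible $k$
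with $A=-B\neq0$. It is open in the surface $\Psi_1=\Psi_2=0$. As before, it
carries a tangent vector field, unique up to a factor. Hence {\it the set
(\ref{A}), (\ref{Psi1}), (\ref{Psi2}) is complete, with one multiplier left
arbitrary} (besides $k_0$ if $c_0=0$).

\medskip
{\bf Example.} Let $F=c_0+c_1\tk_1+c_2\tk_2+c_3\tk_3$, $c_0\neq0$. Then
$P_3=-c_0^2c_2k_0^2k_1^4k_2k_3^2$. For $c_2\neq0$ it never vanishes, so the set
(\ref{A}) is complete for all solutions. For $c_2=0$, $D\ge5$, the additional
constraints are
$$c_3u_1u_2+c_0u_3^2\approx c_0c_3^2,\qquad c_1c_3v_1\approx3u_1u_3v_2 .$$

\subsection{$D=4,\,5$}

In the cases (\ref{exc}), every solution satisfies
$\Psi_1=c_mc_N-u_{m+1}u_{m+2}=0$. In particular, $u_{m+1}u_{m+2}\neq0$. By
(\ref{uv}) and (\ref{nodes}),
$$\dot\Psi_1=-c_{m+1}k_{m+2}v_{m+1}.$$
If $m=0$ and $c_1\neq0$, this forces $v_1=0$. But $\dot v_1=-k_3u_1\neq0$, so
{\it there are no solutions}.

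If $c_{m+1}=0$, then $\Psi_1$ is conserved, and both parameters in (\ref{ab})
remain arbitrary. These are the two models of statement ii). The first is that
of \cite{n00}. The second is its analogue for the curve $\e_1(\tau)$ on $S^4$,
and $k_0$ is its third arbitrary function. Since solutions have now been
constructed in all the other cases, statement i) is also proved.

\section{Phase Space, Mass and Spins}

In this section the models of statements i) and ii) are excluded.

\subsection{The dimension of the phase space}

On ${\cal C}$ the multipliers are $k_a=\lambda h_a$, where the $h_a$ are smooth
functions and $\lambda$ is arbitrary. Let $X$ be the vector field corresponding
to $\lambda=1$. It belongs to the kernel of $\omega|_{\cal C}$. We show that it
spans this kernel, i.e.\ that the Hamiltonian is the only first-class
constraint. This is the usual relation between first-class constraints and gauge
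parameters \cite{htz}, for which we give a direct proof.

Let ${\cal J}$ be the linearization of the Euler--Lagrange equations of
(\ref{S}) along a trajectory of $X$. It is a formally self-adjoint operator
on the pairs $Y=(\xi,\delta k)$, where $\xi$ is tangent to ${\cal P}$. For
any function $f(\tau)$,
$${\cal J}(fY)=f{\cal J}Y+\dot f\,\omega(\cdot,\xi).$$

Each constraint $\psi$ was obtained by differentiating the equations of motion
and combining them with smooth coefficients; we divided only by nonvanishing
quantities. For $\Psi_2$ we also used an identity which holds on the set defined
by (\ref{A}) and the multiplier equations. Such an identity is a combination of
these equations, because their differentials in $(M,k)$ are independent. Indeed,
they amount to explicit expressions for some of the $M_{ij}$ and to the equation
$\nu_N=0$, with $\partial\nu_N/\partial k_N=-\mu_{N-1}/k_N\neq0$. Linearizing, we
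obtain
\begin{equation}
d\psi(\xi)=T_\psi{\cal J}Y\qquad\mbox{for all }Y,
\label{T}
\end{equation}
where $T_\psi$ is a linear differential operator.

If ${\cal J}Y=0$, then $\xi$ is tangent to ${\cal C}$ by (\ref{T}). By the
uniqueness of the multipliers, $\delta k-dh(\xi)$ is then proportional to $h$.
Hence, modulo $X$, the vector $\xi$ is transported by the flow of $X$. In
particular, if $\xi=0$ at one moment, then $\xi$ is parallel to $X$ at all times.

Now take $\eta$ in the kernel of $\omega|_{\cal C}$ and transport it by the flow.
It stays in the kernel, and $Y_\eta=(\eta,dh(\eta))$ satisfies
${\cal J}Y_\eta=0$. The covector $\omega(\cdot,\eta)$ is a combination of the
$d\psi$. So $\omega(\xi,\eta)=T{\cal J}Y$ for all $Y$, with some differential
operator $T$. The adjoint identity is ${\cal J}T^*g=g\,\omega(\cdot,\eta)$, for
every function $g(\tau)$. Therefore
$${\cal J}(fY_\eta-T^*\dot f)=0 .$$
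Choose $f=0$ at early times and $f=1$ at late times. This solution starts from
zero and ends as $Y_\eta$. Hence $\eta$ is parallel to $X$, as claimed.

Thus $D_{red}=\dim{\cal C}-1$. From (\ref{dimP}) and the number of constraints,
\begin{equation}
D_{red}=(2D-N-2)(N+1)-2D\sigma-m(m-3)-2\delta .
\label{dim}
\end{equation}
For $c_0=0$ this is the dimension for the internal system. For the massless
particle in Minkowski space of dimension $D\ge2N+2$, we replace $D$ by $D-2$ and
add $2(D-1)$:
\begin{equation}
D_{red}=(2D-N-6)(N+1)+2-m(m-3)-2\delta .
\label{dim0}
\end{equation}
At $N=2$ these formulae give the values $6(D-2)$ and $2(3D-10)$ of \cite{n98}.

\subsection{Mass and spins}

Each solution lies in a space of dimension $d$, so it suffices to take $D=d$.
The symmetry group is $E(d)$ for $c_0\neq0$, and $SO(d)$ for the internal
system. It acts freely on ${\cal C}$ and preserves the $M_{ij}$.

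Suppose that the momentum map, restricted to ${\cal C}$, is not a submersion at
some point. Then the vector field of some nonzero generator belongs to the kernel
of $\omega|_{\cal C}$ at that point. It is therefore a nonzero multiple of $X$,
and so $\dot M_{ij}=0$ there. By (\ref{uv}), this implies $v=0$, since the
lowest nonzero $v_j$ would give $\dot u_j\neq0$.

Let $d\ge4+\sigma$. Since also $d\ge2m$, the range (\ref{range}) is not empty.
In the resonant case it contains at least two indices, namely $m+1$ and one of
$N-1$, $N-3$, while (\ref{Psi2}) is a single linear condition. So ${\cal C}$
contains points with $v\neq0$, and {\it the conserved charges fill an open set
in the dual of the Lie algebra.}

For $c_0\neq0$ this means that $\p^2$ and the $[(d-1)/2]$ spins are functionally
independent. For $c_0=0$ the same holds for the $[d/2]$ helicities. This is
statement iv). It strengthens the observation of \cite{n99} that the massless
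models with more than one term are reducible.

\section{Conclusion}

We have found the complete sets of constraints for the generic solutions of all
the Lagrangians (\ref{F}) with $m<N$, $N\ge2$. Outside the cases i) and ii), the
estimate (\ref{bounds}) is replaced by the equalities (\ref{dim}) and
(\ref{dim0}). The bound $N+1$ on the number of gauge degrees of freedom is
replaced by the exact value, which is one or two. Thus the extended gauge
symmetry of $c\tk_N$ does not decrease gradually as lower curvatures are added:
a single additional term reduces it to at most two parameters, apart from the
model $c_1\tk_1+c_4\tk_4$ in $D=5$.

We have not classified the nongeneric solutions, such as the Lancret curves of
Subsection 3.3 or the family of \cite{n99} with $m=N-1$, $k_N=k_{N-2}$. On both
of them $P_N=0$. The form (\ref{Q}) does, however, bound their freedom: the number
of arbitrary multipliers is at most $1+\sigma+\dim\ker Q_N\le N$. For $m\ge2$ this
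follows from the size of $Q_N$. For $m\le1$ it follows from $\nu_m\neq0$, which
implies $Q_N\neq0$. So none of these models reaches the $N+1$ gauge degrees of
freedom of $c\tk_N$, even on a special family of solutions.

The results for $c_0\neq0$ were derived in Euclidean signature. For timelike
worldlines some signs in (\ref{cubic}) change, and the existence of real
solutions has to be examined separately.

\begin{thebibliography}{99}
\bibitem{pol} A.~M.~Polyakov, Nucl. Phys. {\bf B268} (1986) 406;
Mod. Phys. Lett. {\bf A3} (1988) 325.
\bibitem{ply} M.~S.~Plyushchay, Mod. Phys. Lett. {\bf A4} (1989) 837;
Nucl. Phys. {\bf B362} (1991) 54.
\bibitem{rr} E.~Ramos, J.~Roca, Nucl. Phys. {\bf B436} (1995) 529;
Nucl. Phys. {\bf B452} (1995) 705, hep-th/9504071.
\bibitem{n98} A.~Nersessian, {\it The Hamiltonian formalism for the generalized
rigid particles}, Theor. Math. Phys. {\bf 117} (1998) 1214, hep-th/9805009.
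\bibitem{cgr} R.~Capovilla, J.~Guven, E.~Rojas, {\it Hamiltonian Frenet--Serret
dynamics}, hep-th/0111014.
\bibitem{n99} A.~Nersessian, {\it Massless particles and the geometry of curves.
Classical picture}, hep-th/9911020; see also hep-th/0009216.
\bibitem{n00} A.~Nersessian, {\it Massive 4d particle with torsion and conformal
mechanics}, hep-th/9904192.
\bibitem{gm} J.~D.~E.~Grant, E.~Musso, {\it Coisotropic variational problems},
math/0307216.
\bibitem{abg} J.~Arroyo, M.~Barros, O.~J.~Garay, {\it Models of relativistic
particle with curvature and torsion revisited}, Gen. Rel. Grav. {\bf 36} (2004) 1441.
\bibitem{htz} M.~Henneaux, C.~Teitelboim, J.~Zanelli, {\it Gauge invariance and
degree of freedom count}, Nucl. Phys. {\bf B332} (1990) 169.
\end{thebibliography}

\end{document}
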